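\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\theoremstyle{definition}
\newtheorem{Lemma}{Lemma}[subsection]
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem{remark}[Lemma]{Remark}
\newtheorem{Main}{Theorem}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\B}{\mathcal B}
\newcommand{\RGC}{\mathsf{RGC}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\CE}{CE}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Mk}{Mk}
\DeclareMathOperator{\Arc}{Arc}

\begin{document}
\title{On the integral Căldăraru conjecture and the Kalugin conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
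A. Kalugin proved A. Căldăraru's conjecture that the Merkulov--Willwacher ribbon graph complex computes the rational compactly supported cohomology of $\M_g$. He conjectured that the isomorphism carries the combinatorial Lie bracket to a geometric one. We prove Căldăraru's conjecture over the integers and with twisted coefficients, and we prove Kalugin's conjecture. We also determine the DG-Lie algebra in genus $\ge2$ up to quasi-isomorphism: it is Koszul dual to an algebra of chains on the Torelli loci. The bracket is non-zero in cohomology.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

\subsection{Introduction}
Let $\RGC=\RGC_0(\delta+\Delta_1)$ be the ribbon graph complex of S. Merkulov and T. Willwacher \cite{MW}.\footnote{For another value of the parameter $d$, the genus $g$ part of $\RGC_d$ is shifted by $2dg$. For even $d$ the bracket is unchanged.} Its cochains are series of connected ribbon graphs of arbitrary valency, graded by the number of edges. The operator $\delta$ splits a vertex, and the Bridgeland differential $\Delta_1$ splits a boundary. Inserting a boundary of one graph into a vertex of another makes $\RGC$ a DG-Lie algebra. Write $\mathsf B_g\RGC$ for its genus $g$ part. A. Căldăraru conjectured (see \cite{AWZ}), and A. Kalugin proved \cite[Theorem 2]{K}, that
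\begin{equation}\label{cald}
\mathsf B_g\RGC\simeq C_c^{\bullet-1}(\M_g,\Q),\qquad g\ge2.
\end{equation}

This compares complexes of rational vector spaces. It says nothing about torsion, about covers of $\M_g$, or about the bracket. For the bracket there is a conjecture in the last remark of \cite[\S4]{K}. Let $D\subset\overline\M_{g_1+g_2}$ be the stratum of curves with one node and components of genera $g_1,g_2\ge2$. Let $p\colon\M_{g_1,1}\times\M_{g_2,1}\to D$ be the gluing map, let $\pi$ forget the marked point, and let $\partial\colon H_c^\bullet(D)\to H_c^{\bullet+1}(\M_{g_1+g_2})$ be the connecting map. Put
\begin{equation}\label{geo}
\{\alpha,\beta\}=(-1)^i\,\partial\,p_!(\pi^*\alpha\times\pi^*\beta),\qquad \alpha\in H_c^i(\M_{g_1}),\quad\beta\in H^j_c(\M_{g_2}).
\end{equation}
The sign is the one that comes with the shift in \eqref{cald}. Kalugin's conjecture is that \eqref{cald} identifies the combinatorial Lie structure with this geometric one.

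\subsection{Main results}
Let $S$ be a closed oriented surface of genus $g\ge2$, with mapping class group $\Mod(S)$ and Teichmüller space $\T(S)$. The \emph{Steinberg module} $\St(S)$ is the reduced integral homology of the curve complex of $S$. The ribbon graphs that fill $S$, taken up to isotopy, span a chain complex $R(S)$ of $\Z[\Mod(S)]$-modules (Subsection \ref{fixed}). We have $\mathsf B_g\RGC=\Hom_{\Mod(S)}(R(S),\Q)$.

\begin{Main}[Integral Căldăraru conjecture]\label{T1}
The homology of $R(S)$ is $\St(S)$ in degree $2g$ and zero in all other degrees. For every subgroup $G\subset\Mod(S)$ of finite index and every $\Z[G]$-module $M$,
$$\mathbf R\Hom_G(R(S),M)\simeq C_c^{\bullet-1}([\T(S)/G],M).$$
If the orders of the finite subgroups of $G$ act invertibly on $M$, the left side is computed by the ribbon graph complex $\Hom_G(R(S),M)$.
\end{Main}

The case $G=\Mod(S)$, $M=\Q$ is \eqref{cald}. The last assertion covers every rational local system on $\M_g$, and every integral local system on a moduli space of curves of level at least $3$.

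\begin{Main}[Kalugin's conjecture]\label{T2}
The isomorphism
$$\prod_{g\ge2}H^\bullet(\mathsf B_g\RGC)\cong\prod_{g\ge2}H_c^{\bullet-1}(\M_g,\Q)$$
of Theorem \ref{T1}, with a suitable overall sign, takes the Merkulov--Willwacher bracket to the bracket \eqref{geo}.
\end{Main}

Formula \eqref{geo} does not single out a DG-Lie algebra, so a statement about cochains needs a geometric model. The Torelli loci provide one. Let $J_g$ be the closure of the locus of Jacobians in the coarse moduli space of principally polarised abelian varieties of dimension $g$. Let $J_g^\circ\subset J_g$ be the open set where the polarised variety has no elliptic factor. Taking products of abelian varieties turns the rational semialgebraic Borel--Moore chains on these spaces into commutative DG-algebras.

There is a cocycle $\theta\in\mathsf B_1\RGC$ supported on the one-vertex triangulation of the torus and its dual (Subsection \ref{marked}). We set
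$$\mathfrak g^\circ=\bigoplus_{g\ge2}\mathsf B_g\RGC,\qquad \mathfrak g=\Q\theta\oplus\mathfrak g^\circ.$$
Both are DG-Lie subalgebras of $\RGC$. We write $\CE$ for the Chevalley--Eilenberg algebra, which is freely generated by the graded dual. A graph with $k$ edges has homological degree $k-1$ in it.

\begin{Main}\label{T3}
There are quasi-isomorphisms of commutative DG-algebras, preserving the genus,
$$\CE(\mathfrak g)\longrightarrow\bigoplus_{g\ge0}C_\bullet^{BM}(J_g,\Q),\qquad \CE(\mathfrak g^\circ)\longrightarrow\bigoplus_{g\ge0}C_\bullet^{BM}(J^\circ_g,\Q).$$
\end{Main}

By Koszul duality, $\mathfrak g^\circ$ is therefore quasi-isomorphic as a DG-Lie algebra to the dual of the Harrison complex of $\bigoplus_g C^{BM}_\bullet(J_g^\circ)$. This is the cochain form of Kalugin's conjecture. It includes all higher brackets.

Finally, the brackets in Theorem \ref{T2} do not vanish.

\begin{Main}\label{T4}
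Let $\omega$ generate $H_c^6(\M_2,\Q)$. Then $\{\omega,\omega\}\neq0$ in $H_c^{13}(\M_4,\Q)$.
\end{Main}

By O. Tommasi's computation \cite{To}, this class spans the odd compactly supported cohomology of $\M_4$. We do not treat brackets with classes of genus zero, or with classes of genus one other than $\theta$.

\subsection{Techniques}
The proof of \eqref{cald} in \cite{K} goes through bordered surfaces and T. Willwacher's conjecture on $\Delta_1$. We use neither. Instead we fix a point $z\in S$ and consider graphs up to isotopy relative to $z$. This does not change the homology, because the universal cover of $S$ is contractible. We then filter by the number of vertices other than $z$. Every graded piece but the first is acyclic, because it comes from a cell decomposition of a product with $[0,\infty)$. The first piece is a known resolution of $\St(S)$.

A chain map between resolutions is determined in the derived category by what it does in the lowest degree. Theorem \ref{T2} thus reduces to a check on graphs with one vertex and one boundary. For Theorem \ref{T3} we introduce chains on $J_g$ with Teichmüller markings. Each stratum then has homology in a single degree, and the required map can be built without obstructions.

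\subsection{Relation to earlier work}
The resolution of $\St(S)$ by arc systems at one point is due to N. Broaddus \cite{Br} and rests on the work of J. Harer \cite{Ha}. It consists of modules over the mapping class group of the pointed surface. The removal of vertices of low valency in Lemma \ref{small} follows \cite[Proposition 3.4]{W1}. The truncation in the proof of Theorem \ref{T3} is P. Deligne's décalage \cite{De}.

A. Hamilton \cite{Ham} described a different compactification of moduli of pointed curves by the Chevalley--Eilenberg complex of a Lie algebra of cyclic words. For twisted hairy graph complexes, which are the commutative analogue of $\RGC$, Willwacher \cite{W2} showed that the Lie structure is trivial. K. Hulek and O. Tommasi \cite[\S3]{HT} proved that $H_c^{13}(\M_4)$ is hit by the connecting map from the decomposable locus in $J_4$. Theorem \ref{T4} refines this by showing that products of two abelian surfaces suffice.

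\subsection{Structure of the paper}
Section 1 collects what we need about curve and arc complexes. Section 2 lifts the differential and the cobracket to graphs on a fixed surface. Section 3 constructs marked chains on the Torelli loci. Section 4 proves Theorems \ref{T1}--\ref{T3}, and the Appendix proves Theorem \ref{T4}.

\section{Preliminaries}

\subsection{Notation}
The letters $S,S',S''$ denote closed connected oriented surfaces of positive genus, and $g$ is the genus of $S$. For a finite set $E$ we put $\det E=\bigwedge^{|E|}\Z^E$ and write $\iota_e$ for contraction with $e\in E$. We follow the Koszul sign rule. An overall sign of a bracket is immaterial, since $x\mapsto-x$ changes it. Coarse moduli spaces are written $M_g$, and $M_1$ is the $j$-line.

\subsection{The Steinberg module}
Let $\Lambda(S)=\bigoplus_\sigma\det\sigma$ be the augmented chain complex of the curve complex. The sum is over all curve systems $\sigma$, including the empty one, and $\sigma$ has degree $|\sigma|$. By \cite[Theorem 3.5 and Lemma 3.6]{Ha}, its only homology is $\St(S)=H_{2g-1}(\Lambda(S))$. By the same results, forgetting $z$ is a homotopy equivalence from the curve complex of $(S,z)$ to that of $S$.

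We use W. Harvey's bordification $\overline\T(S)$, see \cite{Hv} and \cite[Chapter XV]{ACG}. It is a contractible manifold with corners. Its closed faces $\partial_\sigma$ are contractible and are indexed by curve systems. Its quotient by $\Mod(S)$ is the real oriented blow-up of $\overline\M_g$ (of $\overline\M_{1,1}$ if $g=1$) along the boundary. So there are equivariant quasi-isomorphisms
\begin{equation}\label{corners}
C_\bullet(\overline\T(S),\partial\overline\T(S))\longleftarrow\bigoplus_\sigma\det\sigma\otimes C_\bullet(\partial_\sigma)\longrightarrow\Lambda(S).
\end{equation}
For $G\subset\Mod(S)$ of finite index they give
\begin{equation}\label{ext}
C_c^{\bullet}([\T(S)/G],M)\simeq\mathbf R\Hom_G(\St(S),M)[1-2g].
\end{equation}

\subsection{Arc systems}\label{arcs}
Let $Q\subset S$ be finite and non-empty. An \emph{arc system} is an isotopy class of collections of arcs with ends in $Q$. The interiors of the arcs are disjoint and avoid $Q$, no arc is trivial, and no two are parallel. The system \emph{fills} if every complementary region is a disk containing at most one point of $Q$. We use two results of Harer.

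\smallskip
(A) The space of filling arc systems with positive weights is equivariantly homeomorphic to $\T(S,Q)\times(\R_{\ge0}^Q\setminus0)$. The coordinate of $q\in Q$ is the total weight of the arc ends at $q$. See \cite[\S1]{Ha} and \cite[Chapter XVIII]{ACG}.

\smallskip
(B) Let $Q=\{z\}$. The arc complex is contractible. Passing to the boundary curves of a regular neighbourhood is a homotopy equivalence from its non-filling part to the curve complex \cite[Theorem 3.4]{Ha}. Hence the chain complex $\Arc(S)$ of filling arc systems, graded by the number of arcs, has homology $\St(S)$ in degree $2g$ and no other homology \cite[Proposition 3.3]{Br}.

\smallskip
The augmentation in (B) is explicit. Let $\Gamma$ be a filling system with $2g$ arcs $e_1,\dots,e_{2g}$. For a proper non-empty set $A$ of arcs, let $N_A$ be a regular neighbourhood of their union. Both $N_A$ and its complement are connected, and neither is a disk. So all boundary curves of $N_A$ are essential. Choose one of them and call it $\gamma(A)$. Nested sets give disjoint curves. The barycentric subdivision of the boundary of the simplex $\Gamma$ maps to the cycle
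\begin{equation}\label{eps}
\varepsilon(\Gamma,e_1\wedge\dots\wedge e_{2g})=\sum_{w\in\Sigma_{2g}}\operatorname{sgn}(w)\,\gamma(A^w_1)\wedge\dots\wedge\gamma(A^w_{2g-1}),
\end{equation}
where $A_i^w=\{e_{w(1)},\dots,e_{w(i)}\}$. All choices of $\gamma$ are carried by the same simplices as Harer's map. So the class of \eqref{eps} is independent of the choice, and we take it as the augmentation.

\subsection{Residues}
Let $c$ be a co-oriented essential separating curve in $S$. Collapsing one side or the other gives degree one maps $q_c'\colon S\to S_c'$ and $q''_c\colon S\to S''_c$. Apply $-\iota_c$ to $\Lambda(S)$, and then send $\sigma'\wedge\sigma''$ to $\sigma'\otimes\sigma''$, where $\sigma'$ and $\sigma''$ are the parts on the two sides of $c$. This induces
$$\res_c\colon\St(S)\longrightarrow\St(S'_c)\otimes\St(S''_c).$$
If $|\sigma'|$ is odd, the rule is $\sigma'\wedge c\wedge\sigma''\mapsto\sigma'\otimes\sigma''$. A class has non-zero residue along only finitely many curves.

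\begin{Lemma}\label{georesidue}
The following hold up to a universal sign.
\begin{enumerate}
\item The map $\res_c$ is the boundary map from the relative homology of $\overline\T(S)$ to the relative homology of the face $\partial_c$, followed by forgetting the gluing angle and the two gluing points.
\item Under \eqref{ext}, the class $\{\alpha,\beta\}$ is the composite of
$$(\res_c)_c\colon\St(S)\to\bigoplus_c\St(S'_c)\otimes\St(S''_c)$$
with the morphism that corresponds by Shapiro's lemma to the pullback of $\alpha\times\beta$ to the stabiliser of $c$. Here $c$ runs over the co-oriented curves of type $(g_1,g_2)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
In the middle complex of \eqref{corners}, the boundary map to $\partial_c$ is $\iota_c$. The face $\partial_c$ is an $\R$-bundle over the product of the bordified Teichmüller spaces of the two pointed surfaces, compatibly with corners. Forgetting a point keeps short curves short, by the Schwarz lemma. It therefore induces the forgetful map of curve complexes. This proves (1).

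The blow-up maps properly to $\overline\M_g$. So $\partial$ in \eqref{geo} is the pullback to the circle bundle over $D$, followed by the connecting map of the boundary. Over $\M_{g_1,1}\times\M_{g_2,1}$, this circle bundle is the quotient of the interior of $\partial_c$ by the stabiliser of $c$. When $g_1=g_2$, the map $p_!$ adds up the two co-orientations. Now (2) follows from (1). The sign $(-1)^i$ accounts for moving each Steinberg module from degree $2g-1$ to degree $2g$.
\end{proof}

A degree one map $q\colon S\to S'$ is surjective on fundamental groups. So the pair $(S',q)$ has no automorphisms up to homotopy. Put
$$\widehat\St(S)=\bigoplus_{(S',q)}\St(S')_\Q,$$
the sum being over isomorphism classes of pairs with $q$ taken up to homotopy. Define $\res\colon\widehat\St(S)\to\widehat\St(S)^{\otimes2}$ on the summand $(S',q)$ as the sum of $\res_c$ over all co-oriented $c\subset S'$. The term $\res_c$ lands in the summand $(q_c'q,q_c''q)$.

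\section{Ribbon graph complexes}

\subsection{Ribbon graphs}
A connected ribbon graph $\Gamma$ with at least one edge is the same as a cell decomposition of a closed oriented surface $S_\Gamma$. We call its boundaries \emph{faces}. An orientation is a generator $o$ of $\det E(\Gamma)$. Let $\mathsf G$ be the rational span of the isomorphism classes of pairs $(\Gamma,o)$, with $(\Gamma,-o)=-(\Gamma,o)$ and with degree $|E(\Gamma)|$. Then $\RGC$ is the dual of $\mathsf G$. We describe the structure of \cite{MW} in transposed form.

A proper non-empty set $A\subset E(\Gamma)$ \emph{splits} $\Gamma$ if the subgraph $\Gamma|A$ formed by these edges is connected, and all its boundary curves but one bound faces of $\Gamma$. The remaining curve separates $S_\Gamma$. Shrinking the side that contains $A$ to a vertex gives a ribbon graph $\Gamma/A$. We obtain collapse maps $S_\Gamma\to S_{\Gamma|A}$ and $S_\Gamma\to S_{\Gamma/A}$. Put
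\begin{equation}\label{nu}
\mu(\Gamma,o)=\sum_{A\text{ splits }\Gamma}(\Gamma|A,o')\otimes(\Gamma/A,o''),\qquad \nu=\mu-\tau\mu,
\end{equation}
where $o=o'\wedge o''$ and $\tau$ is the graded flip. The map $\mu$ is the transpose of the insertion of a boundary into a vertex. So $\nu$ is the transpose of the Merkulov--Willwacher bracket.

Let $m$ be the functional that equals $1$ on the two graphs with one edge and $0$ on all others. It satisfies $(m\otimes m)\nu=0$ \cite{MW}. The transpose of $\delta+\Delta_1$ is\footnote{Other conventions put non-zero constants in front of $\delta$ and $\Delta_1$. They are removed by multiplying a graph with $v$ vertices and $f$ faces by $a^{v-1}b^{f-1}$, which preserves $\nu$.}
\begin{equation}\label{d}
d(\Gamma,o)=(m\otimes1)\nu(\Gamma,o)=\sum_e(\Gamma/e,\iota_eo)-\sum_e(\Gamma\setminus e,\iota_eo).
\end{equation}
The first sum is over the edges that join distinct vertices or bound a monogon. The second is over the edges that separate distinct faces or end in a univalent vertex. We call an edge of the last kind a \emph{leaf}. For a leaf, or for the edge of a monogon, the two terms cancel.

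\subsection{Graphs on a fixed surface}\label{fixed}
Let $g\ge2$. Let $R(S)$ be the integral span of the isotopy classes of oriented cell decompositions $(\Gamma,o)$ of $S$, with the same sign relation. A non-trivial automorphism of $\Gamma$ is realised by a periodic homeomorphism, which is not isotopic to the identity. So $R(S)$ is a free abelian group, and the stabiliser of $\Gamma$ in $\Mod(S)$ is the finite group $\operatorname{Aut}\Gamma$. We refer to this as \emph{rigidity}.

Fix $z\in S$. Define $K(S)$ in the same way from the decompositions in which $z$ is a vertex or lies inside a face, up to isotopy fixing $z$. On both groups we define $d$ by \eqref{d}, with two rules for $z$. When a monogon containing $z$ is contracted, $z$ becomes the vertex. When a leaf with univalent end $z$ is deleted, $z$ stays in the face. In these two cases the terms for that edge do not cancel.

\begin{Lemma}
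We have $d^2=0$ on $K(S)$ and on $R(S)$. Forgetting $z$ is a chain map $K(S)\to R(S)$.
\end{Lemma}

\begin{proof}
The second claim is clear. For the first, thicken the vertices to black disks, the faces to white disks and the edges to grey rectangles. A \emph{painting} $\Pi$ is obtained by repainting some rectangles black or white. Call it \emph{tame} if every loop in the black part and every loop in the white part is contractible in $S$. Each black or white component of a tame painting is a disk in $S$ with holes. Two such disks are nested or have disjoint interiors. Filling each maximal disk with the colour of its component gives a thickened cell decomposition. Let $[\Pi]$ be this decomposition if $\Pi$ is tame and no grey rectangle lies in a hole. Otherwise let $[\Pi]=0$.

Write $\Pi_e^b$ and $\Pi_e^w$ for the result of repainting a grey rectangle $e$ black or white. We claim that, for every painting,
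\begin{equation}\label{paint}
d[\Pi,o]=\sum_{e\text{ grey}}\bigl([\Pi_e^b,\iota_eo]-[\Pi_e^w,\iota_eo]\bigr).
\end{equation}
If $[\Pi]\ne0$, this is \eqref{d} with the rules for $z$. If $\Pi$ is not tame, every term vanishes. Suppose that a grey rectangle $e$ lies in a hole. Then the two terms for $e$ are equal. All other terms vanish, since $e$ is still in a hole whenever the painting stays tame. This proves \eqref{paint}. Repaintings commute and the operators $\iota_e$ anticommute, so $d^2=0$.
\end{proof}

\subsection{The marked cobracket}\label{marked}
Consider the rational span of the isomorphism classes of triples $(\Gamma,o,q)$, where $q$ is a homotopy class of degree one maps $S\to S_\Gamma$. Formulas \eqref{nu} and \eqref{d} make sense on it, if we compose $q$ with the collapse maps.

\begin{Lemma}
This space is a DG-Lie coalgebra.
\end{Lemma}

\begin{proof}
A term in the co-Jacobi identity for $\mathsf G$ cuts $S_\Gamma$ into three pieces along two disjoint curves. By the associativity of the composition in \cite{MW}, it cancels against the term in which the same two cuts are made in the other order. The three collapse maps depend only on the pair of curves. So the same cancellation takes place with $q$ present. The functional $m$ ignores $q$, so $(m\otimes m)\nu=0$ still holds. These two identities imply that $d=(m\otimes1)\nu$ is a coderivation of square zero.
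\end{proof}

We modify this coalgebra in low genus. Let $S'$ be a torus, and consider the triples in which $q\colon S'\to S_\Gamma$ is a homotopy equivalence. Those with two edges are the edges of the Farey tessellation, and \eqref{eps} is their boundary up to sign. Among those with three edges are the one-vertex triangulations and their duals. On these, $d$ is the boundary of a Farey triangle up to sign. Every other graph with three edges has a vertex or a face of degree at most two, and is a cycle.

For a torus we define $R(S')_\Q$ as the quotient by the cycles with three edges and by all graphs with more edges. It is the complex of Farey triangles and Farey edges, hence a projective resolution of $\St(S')_\Q$ over $\Q[\Mod(S')]$. Its coinvariants are $\Q$ in degree $3$. The resulting functional on graphs of genus one is the cocycle $\theta$.

Now divide the coalgebra by all graphs of genus zero, and take the above quotient in every summand of genus one. What we divide by is a DG-coideal. We obtain a DG-Lie coalgebra
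$$\widehat R(S)=\bigoplus_{(S',q)}R(S')_\Q.$$
It is contravariant for degree one maps of $S$. Forgetting $q$ is a map of DG-Lie coalgebras from $\widehat R(S)$ to the graded dual of $\mathfrak g$.

\section{Marked chains on the Torelli loci}

\subsection{Specialisation of markings}
By the Torelli theorem, a point $y$ of $J_h$ is an isomorphism class of disjoint unions $C=\coprod C_i$ of smooth curves of positive genus, with total genus $h$. The locus with at least $k$ components is closed in $\coprod_hJ_h$. The locus with exactly $k$ components is homeomorphic to $\Sym^k(\coprod_hM_h)$.

The Torelli map $t\colon M_h^{ct}\to J_h$ on curves of compact type is proper and surjective. Its fibres are connected. Indeed, the nodes can be slid together until all $C_i$ meet one connected curve of genus zero (or meet each other, if there are two), and such curves form a connected family.

An \emph{$S$-marking} of $y$ is a collection of homotopy classes of degree one maps $q_i\colon S\to C_i$, up to automorphisms of $C$. Let $\Mk(y)$ be the set of markings. The marked points with $k$ components form the space $\Sym^k(\coprod_{(S',q)}\T(S'))$.

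Let $X$ be of compact type, with components $C_i$ of positive genus. Let $X'$ be a fibre of a small Kuranishi family of $X$. The total space retracts to $X$, and $X$ retracts to $C_i$. The resulting map $X'\to C_i$ factors, up to homotopy, through the retraction to one component of $X'$, on which it has degree one. Composition with these maps defines
\begin{equation}\label{sp}
\Mk(t(X'))\longrightarrow\Mk(t(X)).
\end{equation}
These maps are transitive for $X''$ close enough to $X'$. The map \eqref{sp} is the identity if $t(X')=t(X)$.

\begin{Lemma}\label{special}
Every $y\in J_h$ has a neighbourhood $V$ and maps $\Mk(y')\to\Mk(y)$ for $y'\in V$, which agree with \eqref{sp} near every $X\in t^{-1}(y)$. They are transitive for $y''$ close enough to $y'$. For points close enough to $y$ they are compatible with disjoint unions.
\end{Lemma}

\begin{proof}
Cover the compact fibre $t^{-1}(y)$ by finitely many Kuranishi neighbourhoods. By the two properties of \eqref{sp}, the maps defined on two of them agree near every common point of the fibre. After shrinking, they glue over a neighbourhood of the fibre. Since $t$ is proper, this neighbourhood contains $t^{-1}(V)$ for some $V$.

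Let $y'\in V$. By the same two properties, the map $\Mk(y')\to\Mk(y)$ is locally constant as a function of $X'\in t^{-1}(y')$. It is constant, because the fibre is connected. Transitivity is inherited from \eqref{sp}. For disjoint unions, glue two Kuranishi families along sections.
\end{proof}

\subsection{Marked chains}
Let $\B=\bigoplus_hC_\bullet^{BM}(J_h,\Q)$. It is spanned by oriented semialgebraic open cells, modulo subdivision. The boundary is computed in a semialgebraic triangulation of the Satake closure of $J_h$, and the faces outside $J_h$ are discarded. The finite maps $J_h\times J_{h'}\to J_{h+h'}$ make $\B$ a commutative DG-algebra.

We may assume that the topological type of $(C,\operatorname{Aut}C)$ is constant on each cell. The marked points over a cell then form a trivial covering. We call its sheets \emph{marked cells}. Let $\widehat\B(S)$ be the space of finite combinations of oriented marked cells, modulo subdivision.

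Let $\lambda$ be an open simplex and $\lambda'\subset J_h$ a face. Each point of $\lambda'$ has arbitrarily small neighbourhoods that meet $\lambda$ in a connected set. By Lemma \ref{special}, a sheet over $\lambda$ therefore specialises to a sheet over $\lambda'$. This defines a boundary operator on $\widehat\B(S)$. By transitivity it has square zero and respects subdivision. By compatibility with disjoint unions it is a derivation. So $\widehat\B(S)$ is a commutative DG-algebra, contravariant for degree one maps of $S$. Forgetting the markings is a map of DG-algebras $\widehat\B(S)\to\B$.

In both algebras, let $F^k$ be spanned by the cells with at least $k$ components. This filtration is multiplicative, and it is finite in each total genus.

\begin{Prop}\label{E1}
The first page of the spectral sequence of $\widehat\B(S)$ is
$$E^1(S)=\Sym(\widehat\St(S)),$$
where a summand of genus $g'$ has degree $2g'-1$. The differential $d^1$ is the derivation given on generators by $\frac12\res$, up to a universal sign. In particular, in total genus $h$ the homology of $\gr^k$ lies in degree $2h-k$.
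\end{Prop}

\begin{proof}
We have $\gr^1=\bigoplus_{(S',q)}L(S')$, where $L(S')$ consists of finite sums of lifts to $\T(S')$ of cells in the coarse moduli space. For a fixed triangulation, these chains compute the homology of $\T(S')$ relative to the preimage of a deleted regular neighbourhood of infinity. Such neighbourhoods and the collars of the bordification are cofinal in each other, and both systems are constant up to homotopy. By \eqref{corners}, the homology of $L(S')$ is $\St(S')_\Q$ in degree $2g'-1$.

The product $\Sym^k(\gr^1)\to\gr^k$ is a quasi-isomorphism. This follows from the Künneth theorem, since rational chains on a finite quotient are coinvariants. The same holds for $\B$.

It remains to compute $d^1$ on generators. The preimage under $t$ of the locus with two components consists of the curves with one separating node. The real oriented blow-up is semialgebraic, so a class in $\St(S')$ is represented by a relative cycle made of lifted cells in $\overline\T(S')$. Its boundary in $\gr^2$ is the image of its boundary on the faces $\partial_c$ with $c$ separating. By \eqref{sp}, this image is obtained by forgetting the angle and the gluing points, and it is marked by $q'_cq$ and $q_c''q$. Lemma \ref{georesidue}(1) gives the formula. The factor $\frac12$ compensates for the two co-orientations.
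\end{proof}

\section{Proofs of the integral Căldăraru and Kalugin conjectures}

\subsection{The resolution of the Steinberg module}
Let $g\ge2$, and abbreviate $R=R(S)$ and $K=K(S)$. A face is \emph{small} if it has at most two sides and, in the case of $K$, does not contain $z$. Let $\overline R$ and $\overline K$ be the quotients by the graphs that have a small face. All filtrations in this subsection are finite in each degree.

\begin{Lemma}\label{small}
The groups $\overline R$ and $\overline K$ are quotient complexes, and $R\to\overline R$ is a quasi-isomorphism.
\end{Lemma}

\begin{proof}
Let $f$ be a small face. It survives in every term of $d$ that comes from an edge not on $f$. If $f$ is a monogon, the two terms for its edge cancel. If $f$ is a bigon, the deletions of its two edges cancel, and a contraction of either edge leaves a small monogon. This proves the first claim.

For the second, filter by the number of vertices and pass to dual graphs. The graded differential then contracts the edges that are neither loops nor leaves. Let $\Gamma_0$ be the dual graph with its bivalent vertices suppressed, and filter further by the number of edges of $\Gamma_0$. Only the contractions of edges with a bivalent end remain. By rigidity, the complex belonging to a given $\Gamma_0$ is a tensor product over its edges. Each factor has a basis $P_1,P_2,\dots$, where $P_k$ is the subdivision into $k$ edges.

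For an edge that is not a leaf and $k\ge2$, the differential of $P_k$ is an alternating sum of $k$ copies of $P_{k-1}$. The homology of this factor is $\Z P_1$. For a leaf there are $k-1$ copies, and the factor is acyclic. So exactly the graphs whose duals are at least trivalent survive. These are the generators of $\overline R$.
\end{proof}

\begin{Prop}\label{forget}
The map $\overline K\to\overline R$ is a quasi-isomorphism.
\end{Prop}

\begin{proof}
Given a generator of $\overline K$, forget $z$ and erase the edge of a monogon if there is one. Then merge the two sides of a bigon if there is one. The result is a generator $\Gamma_0$ of $\overline R$, which we call the \emph{reduction}. Let $\widetilde\Gamma_0$ be its lift to the universal cover $\widetilde S$.

By rigidity and the Birman exact sequence, refining a free isotopy class of graphs to an isotopy class relative to $z$ amounts to choosing a vertex or a face of the lifted graph. So the generators with reduction $\Gamma_0$ are the following.
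\begin{enumerate}
\item For a vertex $v$ or a face $f$ of $\widetilde\Gamma_0$, put $z$ there. Call the result $[v]$ or $[f]$.
\item For an edge $e$ of $\widetilde\Gamma_0$, double it into $e_1,e_2$ and put $z$ in the bigon. Call the result $[f_1,f_2]$, where $f_i$ is the face on the other side of $e_i$.
\item For a corner of $\widetilde\Gamma_0$ at a vertex $v$ in a face $f$, attach a loop $l$ there and put $z$ inside it. Call the result $[f,v]$.
\item For an end $v$ of an edge $e$ of $\widetilde\Gamma_0$, double $e$, attach a loop $l$ at that end inside the bigon, and put $z$ inside $l$. Call the result $[f_1,f_2,v]$.
\end{enumerate}
Fix an orientation of $\Gamma_0$. When $e$ is doubled, replace $e\wedge o'$ by $e_1\wedge e_2\wedge o'$. When $l$ is added, put it in front.

Filter both complexes by the number of vertices, and then by the number of edges of the reduction. The only terms that remain delete $e_1$, $e_2$ or $l$, or contract $l$. In case (4), contracting $l$ creates a small face. Hence
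\begin{gather*}
d[f_1,f_2]=[f_2]-[f_1],\qquad d[f,v]=[v]-[f],\\
d[f_1,f_2,v]=-[f_1,f_2]+[f_1,v]-[f_2,v].
\end{gather*}
This is the cellular chain complex of $\widetilde S$ for the decomposition obtained by coning off each $2$-cell of the dual of $\widetilde\Gamma_0$. The map to $\overline R$ is the augmentation. It is a quasi-isomorphism because $\widetilde S$ is contractible.
\end{proof}

The graphs with the single vertex $z$ and without small faces span a subcomplex of both $K$ and $\overline K$. Up to the sign of the differential, it is $\Arc(S)$.

\begin{Prop}\label{cone}
The inclusion $\Arc(S)\to\overline K$ is a quasi-isomorphism.
\end{Prop}

\begin{proof}
Filter $\overline K$ by the number $n$ of vertices other than $z$. We must show that $\gr_n\overline K$ is acyclic for $n\ge1$. Every contraction lowers $n$. The graded differential deletes an edge that separates distinct faces, or a leaf with univalent end $z$.

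Fix a set $P\subset S\setminus\{z\}$ of $n$ points. Let $Y$ be the complex spanned by the filling arc systems on $(S,P\cup\{z\})$ in which every point of $P$ is the end of an arc. Its differential deletes an arc whenever the result is again such a system. These systems are exactly the cell decompositions with vertex set $P$ or $P\cup\{z\}$ and without small faces. The deletions are those just listed.

Thus $\gr_n\overline K$ is the complex of coinvariants of $Y$ under the group of mapping classes that preserve $P$ and become trivial in $\Mod(S,z)$. This group acts freely on the arc systems, by rigidity. A bounded acyclic complex of free modules is contractible, so it suffices to show that $Y$ is acyclic.

By (A) of Subsection \ref{arcs}, the open cones of these arc systems form a locally finite decomposition of
$$\T(S,P\cup\{z\})\times\R_{>0}^P\times[0,\infty).$$
The last factor forces the compactly supported cohomology of this space to vanish. So the complex $Y^c$ of finitely supported cochains is acyclic. Let $H$ be a torsion-free subgroup of finite index in the pure mapping class group of $(S,P\cup\{z\})$. Then $Y^c$ is a bounded complex of finitely generated free $\Z[H]$-modules, so it is contractible. Hence $Y=\Hom_H(Y^c,\Z[H])$ is acyclic.
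\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Lemma \ref{small} and Propositions \ref{forget} and \ref{cone}, forgetting $z$ is a quasi-isomorphism $\Arc(S)\to R$. It is equivariant for the surjection $\Mod(S,z)\to\Mod(S)$. The lowest degree of $R$ is $2g$, and the map is surjective in this degree. By (B), formula \eqref{eps} defines an equivariant quasi-isomorphism $\varepsilon$ from $R$ to $\St(S)$ placed in degree $2g$. The second assertion now follows from \eqref{ext}.

Each term of $R$ is a direct sum of modules induced from characters of finite subgroups of $G$. If the orders of these subgroups act invertibly on $M$, such modules have no higher $\operatorname{Ext}$ into $M$, by Shapiro's lemma. This gives the last assertion.
\end{proof}

\begin{remark}
By construction, restricting a cochain to graphs with one vertex corresponds to the injective map $\pi^*\colon H_c^\bullet(\M_g,\Q)\to H_c^\bullet(\M_{g,1},\Q)$. Passing to dual graphs reverses the flags in \eqref{eps} and multiplies $\varepsilon$ by $-1$. So, up to sign, our isomorphism is also the unique one under which restriction to graphs with one boundary becomes $\pi^*$.
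\end{remark}

\subsection{The bracket}
By Theorem \ref{T1} and Subsection \ref{marked}, we have a quasi-isomorphism $\varepsilon\colon\widehat R(S)\to\widehat\St(S)$. Here a summand of genus $g'$ is placed in degree $2g'$.

\begin{Prop}\label{compat}
We have $\res\circ\,\varepsilon=(\varepsilon\otimes\varepsilon)\circ\nu$.
\end{Prop}

\begin{proof}
By naturality it suffices to treat a graph $\Gamma$ on $S$ itself. For degree reasons both sides vanish unless $\Gamma$ has $2g$ edges. Then $\Gamma$ has one vertex and one face, and its edges form a basis of $H_1(S)$.

Recall that $N_A$ and its complement are both connected. So if one boundary curve of $N_A$ separates, it is the only one. This happens exactly when $A$ splits $\Gamma$. In that case $\Gamma|A$ and $\Gamma/A$ again have one vertex and one face, and $|A|$ is even.

Fix a co-oriented separating curve $c$, and let $\bar c$ denote the opposite co-orientation. Say that $A$ has type $c$ if $N_A$ is isotopic to the first side of $c$. Then $A$ spans the homology of that side. So there is at most one set of type $c$ and at most one of type $\bar c$, and no flag contains both. The terms of \eqref{eps} that involve $c$ are the flags through one of these sets.

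Let $A$ have type $c$, and write $o=o'\wedge o''$ as in \eqref{nu}. A flag through $A$ is a pair of flags, one for $\Gamma|A$ and one for $\Gamma/A$. The collapse maps take its curves to boundary curves for these two flags. The corresponding term is $\sigma'\wedge c\wedge\sigma''$ with $|\sigma'|$ and $|\sigma''|$ odd. So these terms contribute $\varepsilon(\Gamma|A,o')\otimes\varepsilon(\Gamma/A,o'')$ to $\res_c$.

Let $A$ have type $\bar c$. The terms are now $\sigma''\wedge c\wedge\sigma'=-\sigma'\wedge c\wedge\sigma''$. They contribute $-\varepsilon(\Gamma/A,o'')\otimes\varepsilon(\Gamma|A,o')$. Summing over $c$ gives $(\varepsilon\otimes\varepsilon)(\mu-\tau\mu)(\Gamma,o)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $a$ and $b$ be cocycles of genera $g_1,g_2\ge2$, corresponding to $\alpha$ and $\beta$. Let $S$ have genus $g_1+g_2$. Forgetting $q$ turns $a$ and $b$ into $\Mod(S)$-invariant cocycles on $\widehat R(S)$, and $[a,b]=(a\otimes b)\nu$ on $R(S)$. By Proposition \ref{compat}, in the derived category of $\Q[\Mod(S)]$-modules we have
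$$[a,b]\,\varepsilon^{-1}=(a\varepsilon^{-1}\otimes b\varepsilon^{-1})\circ\res.$$
The part of $\res$ of type $(g_1,g_2)$ factors through the induced module $\bigoplus_c\St(S'_c)_\Q\otimes\St(S''_c)_\Q$. On the summand of $c$, viewed as a module over the stabiliser of $c$, the morphism $a\varepsilon^{-1}\otimes b\varepsilon^{-1}$ is the pullback of $\alpha\times\beta$. By Lemma \ref{georesidue}(2), the right side is $\{\alpha,\beta\}$ up to a universal sign.
\end{proof}

\subsection{The Chevalley--Eilenberg algebra}

\begin{proof}[Proof of Theorem \ref{T3}]
Write $\CE(\widehat R(S))$ for the Chevalley--Eilenberg algebra generated by this coalgebra. By Propositions \ref{E1} and \ref{compat}, the map $\pm\varepsilon$ extends to a map of DG-algebras
\begin{equation}\label{toE}
\CE(\widehat R(S))\longrightarrow(E^1(S),d^1),
\end{equation}
natural in $S$. We lift it to $\widehat\B(S)$.

In total genus $h$ and degree $n$, put
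$$\mathcal N(S)_{h,n}=\{x\in F^{2h-n}\widehat\B(S)_{h,n}:\ \partial x\in F^{2h-n+1}\}.$$
This is a DG-subalgebra. Taking the class of $x$ in $H_n(\gr^{2h-n})$ defines a surjective map of DG-algebras $\mathcal N(S)\to E^1(S)$. In total genus $h$, the complex $\gr^k\mathcal N(S)$ is the truncation $\tau_{\ge2h-k}\gr^k\widehat\B(S)$. By Proposition \ref{E1}, its only homology is in degree $2h-k$. So $\mathcal N(S)\to E^1(S)$ is a surjective quasi-isomorphism.

A natural family of algebra maps $\phi_S\colon\CE(\widehat R(S))\to\mathcal N(S)$ is the same as one $\Mod(S)$-equivariant map on $R(S)_\Q$ for each genus. We construct these maps by induction on the genus and on the number of edges. We require that they lift \eqref{toE} and commute with the differentials.

The differential of a generator $x$ involves only earlier generators. So $\phi_S(d_{\CE}x)$ is already defined. It is a cycle, and it lifts the differential of the image of $x$ in $E^1(S)$. Since $\mathcal N(S)\to E^1(S)$ is a surjective quasi-isomorphism, some element of $\mathcal N(S)$ has this boundary and this image. Each term of $R(S)_\Q$ is a projective $\Q[\Mod(S)]$-module, so the choice can be made equivariantly. This completes the induction.

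Compose $\phi_S$ with the map $\widehat\B(S)\to\B$ that forgets markings. By naturality, the image of $(\Gamma,o,q)$ does not depend on $q$. We obtain a map of DG-algebras
$$\phi\colon\CE(\mathfrak g)\to\B.$$
It sends products of $k$ generators into $F^k$.

On $\gr^1$ in genus $g$, the map $\phi$ is obtained by taking $\Mod(S)$-coinvariants of a map $R(S)_\Q\to L(S)$ of degree $-1$. The latter induces $\pm\varepsilon$ on homology, so it is a quasi-isomorphism. The terms of both complexes are filtered colimits of sums of modules induced from finite subgroups. They are therefore flat, and both complexes are bounded below. Hence $\gr^1\phi$ is a quasi-isomorphism. So is every $\gr^k\phi$, because $\Sym^k(\gr^1\B)\to\gr^k\B$ is a quasi-isomorphism. The filtrations are finite in each genus, so $\phi$ is a quasi-isomorphism.

Finally, $\phi$ sends the ideal of the generator of genus one to chains supported on the locus with an elliptic factor. It therefore induces a map $\CE(\mathfrak g^\circ)\to\bigoplus_gC^{BM}_\bullet(J_g^\circ,\Q)$. The same filtration argument shows that this map is a quasi-isomorphism.
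\end{proof}

\section{Appendix: A bracket in genus four}

\subsection{Reduction to a tautological relation}
Let $D\subset\overline\M_4$ be the stratum of type $(2,2)$, and put $U=\M_4\cup D$. Let $\xi\colon\M_{2,1}\times\M_{2,1}\to U$ be the gluing map, which is proper. We have $H^\bullet(\M_{2,1},\Q)=\Q[\psi]/\psi^2$, with $\kappa_0=3$ and $\kappa_1=\psi$. Write $x$ and $y$ for the two $\psi$-classes, and put $\eta=\xi_*(xy)\in H^6(U,\Q)$.

Suppose that $\{\omega,\omega\}=0$. Then $p_!(\pi^*\omega\times\pi^*\omega)$ is the restriction of a class $v\in H_c^{12}(U)$. This gives
$$\int_Uv\,\eta=2\Bigl(\int_{\M_{2,1}}\psi\,\pi^*\omega\Bigr)^2\ne0.$$
So Theorem \ref{T4} follows once we show that $\eta=0$.

\subsection{Pixton's relations}
We use the relations of A. Pixton, proved in cohomology by R. Pandharipande, A. Pixton and D. Zvonkine \cite[Theorem 1]{PPZ}. We rescale their variable by $-1/72$ and put
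$$A_0(t)=\sum_{n\ge0}\frac{(6n)!}{(2n)!\,(3n)!}\Bigl(\frac t{72}\Bigr)^n,\qquad A_1(t)=\sum_{n\ge0}\frac{1+6n}{1-6n}\,\frac{(6n)!}{(2n)!\,(3n)!}\Bigl(\frac t{72}\Bigr)^n.$$
For a variable $\zeta$ with $\zeta^2=1$, put
\begin{align*}
a&=\log A_0(\zeta t)=\tfrac56\zeta t+5t^2+\tfrac{1105}{18}\zeta t^3+\cdots,\\
b&=\zeta A_1(\zeta t)/A_0(\zeta t)=\zeta-2t-10\zeta t^2-120t^3+\cdots.
\end{align*}
Each component of a curve carries its own copy of $\zeta$. On $D$ we call the two copies $s$ and $u$. For a series $f$, let $\langle f\rangle$ be obtained by replacing $t^i$ with $\kappa_i$ and summing over the components. The edge factor is
$$\Xi=\frac{s+u-uA_0(sx)A_1(uy)-sA_1(sx)A_0(uy)}{x+y}.$$

In the notation of \cite{PPZ}, the following classes vanish on $\overline\M_4$:
$$\mathcal R^3_4,\qquad\kappa_1\,\pi_*(\psi_1\mathcal R^2_{4,(1)}),\qquad\pi_*(\psi_1^2\mathcal R^2_{4,(1)}),\qquad\pi_*(\psi_1\psi_2\mathcal R^3_{4,(1,1)}).$$
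Over $U$, the graphs with a rational component do not contribute, because of the factors $\psi_i$. On the remaining graphs the vertex factor is $e^{-\langle a\rangle}$, and forgetting marked points amounts to differentiating it with respect to $A_0$. The four relations say that the part of cohomological degree $6$ of
$$\bigl[We^{-\langle a\rangle}\bigr]_\zeta+\tfrac12\,\xi_*\bigl[We^{-\langle a\rangle}\,\Xi\bigr]_{su}$$
vanishes on $U$ for $W=1$, $\kappa_1\langle b\rangle$, $\langle tb\rangle$ and $\langle b\rangle^2+\langle b^2\rangle$. Here the square brackets extract the indicated coefficient.

On $\M_{2,1}\times\M_{2,1}$ we have $x^2=y^2=0$, $\kappa_1=x+y$, and
$$\langle b\rangle=3s+3u-2x-2y,\qquad\langle tb\rangle=sx+uy,\qquad\langle b^2\rangle=6-4sx-4uy,$$
$$e^{-\langle a\rangle}\,\Xi=\frac{7-5su}6+\frac{385s-335u}{72}\,x+\frac{385u-335s}{72}\,y+\frac{39655su-38105}{648}\,xy.$$
Replace the last $W$ by $W-42$ and remove constant factors. The four relations become
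\begin{align*}
-25\kappa_1^3+1080\kappa_1\kappa_2-15912\kappa_3+7931\eta&=0,\\
3\kappa_1^3-32\kappa_1\kappa_2+3\eta&=0,\\
5\kappa_1^3-48\kappa_1\kappa_2-144\kappa_3+77\eta&=0,\\
-47\kappa_1^3+1056\kappa_1\kappa_2-5904\kappa_3-4007\eta&=0.
\end{align*}
The first three give $\kappa_1^3=-\eta$, $\kappa_1\kappa_2=0$ and $\kappa_3=\eta/2$. The fourth then reads $-6912\,\eta=0$. This proves Theorem \ref{T4}.\qed

\begin{thebibliography}{AWZ}

\bibitem[ACG]{ACG} E. Arbarello, M. Cornalba, P. Griffiths, \emph{Geometry of algebraic curves, Volume II}, Springer, 2011.

\bibitem[AWZ]{AWZ} A. Andersson, T. Willwacher, M. Živković, \emph{Oriented hairy graphs and moduli spaces of curves}, arXiv:2005.00439.

\bibitem[Br]{Br} N. Broaddus, \emph{Homology of the curve complex and the Steinberg module of the mapping class group}, Duke Math. J. 161 (2012).

\bibitem[De]{De} P. Deligne, \emph{Théorie de Hodge II}, Publ. Math. IHÉS 40 (1971).

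\bibitem[Ham]{Ham} A. Hamilton, \emph{Noncommutative geometry and compactifications of the moduli space of curves}, arXiv:0710.4603.

\bibitem[Ha]{Ha} J. Harer, \emph{The virtual cohomological dimension of the mapping class group of an orientable surface}, Invent. Math. 84 (1986).

\bibitem[Hv]{Hv} W. Harvey, \emph{Boundary structure of the modular group}, in: Riemann surfaces and related topics, Ann. of Math. Stud. 97, 1981.

\bibitem[HT]{HT} K. Hulek, O. Tommasi, \emph{Cohomology of the second Voronoi compactification of $\mathcal A_4$}, arXiv:1103.6169.

\bibitem[K]{K} A. Kalugin, \emph{On the Caldararu and Willwacher conjectures}, arXiv:2205.00854.

\bibitem[MW]{MW} S. Merkulov, T. Willwacher, \emph{Props of ribbon graphs, involutive Lie bialgebras and moduli spaces of curves}, arXiv:1511.07808.

\bibitem[PPZ]{PPZ} R. Pandharipande, A. Pixton, D. Zvonkine, \emph{Relations on $\overline{\mathcal M}_{g,n}$ via $3$-spin structures}, J. Amer. Math. Soc. 28 (2015).

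\bibitem[To]{To} O. Tommasi, \emph{Rational cohomology of the moduli space of genus $4$ curves}, Compos. Math. 141 (2005).

\bibitem[W1]{W1} T. Willwacher, \emph{M. Kontsevich's graph complex and the Grothendieck--Teichmüller Lie algebra}, Invent. Math. 200 (2015).

\bibitem[W2]{W2} T. Willwacher, \emph{Pre-Lie pairs and triviality of the Lie bracket on the twisted hairy graph complexes}, arXiv:1702.04504.

\end{thebibliography}
\end{document}
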